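\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\underline{d}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Homotopy types of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the homotopy classification of smooth complex complete intersections. In complex dimensions $4\leq n\leq 16$ we solve the problem: the total degree, the Euler characteristic, the signature and one class in the finite group $J(\CP^{\lfloor n/2\rfloor})$ form a complete set of invariants. In all higher dimensions we prove the same statement outside an explicit range of multidegrees. We also extend the theorem of Libgober--Wood and Fang to total degrees with small prime factors. In even dimensions we give a necessary and sufficient criterion in stable cohomotopy which is valid for all multidegrees.
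\end{abstract}

\tableofcontents

\section{Introduction}

The diffeomorphism type of a smooth complete intersection $X_n(\dd)\subset\CP^{n+k}$ depends only on its dimension $n$ and its multidegree $\dd=(d_1,\dots,d_k)$. It is a classical problem to decide when two multidegrees give diffeomorphic or homotopy equivalent manifolds. For $n\geq3$, the smooth problem is the subject of Sullivan's conjecture, which was treated by Kreck--Traving for highly divisible degrees (cf. \cite[Theorem A]{Kr}) and by Crowley--Nagy and Shen in low dimensions (cf. \cite{CN}, \cite{Sh}). A proof in all dimensions is given in the recent preprint \cite{SC}.

Less is known about the homotopy problem. Suppose that the total degree has no prime factor smaller than $(n+3)/2$. Then the total degree, the Euler characteristic and the signature determine the homotopy type, by Libgober--Wood for odd $n$ and by Fang for even $n$ (cf. \cite{LW}, \cite{Fa}). Further results under divisibility hypotheses on the total degree are due to Astey--Gitler--Micha--Pastor (cf. \cite{AGMP}). The purpose of this paper is to deal with the small primes. We use the following invariants.

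\begin{Def}\label{Invariants}
Let $n\geq3$, put $m=\lfloor n/2\rfloor$ and let $L$ be the hyperplane bundle on complex projective space. For a multidegree $\dd$,
\begin{itemize}
\item $d=d_1\cdots d_k$ is the total degree and $\nu_p(d)$ is its $p$-adic valuation;
\item $G(\dd)=\Z/d_1\oplus\dots\oplus\Z/d_k$, and $G(\dd)_p$ is its Sylow $p$-subgroup;
\item $V(\dd)=\sum_i(L^{d_i}-L)$, and $J_n(\dd)\in J(\CP^m)$ is the stable fibre homotopy class of its restriction to $\CP^m$.
\end{itemize}
\end{Def}

The signature of $X_n(\dd)$ is understood to be zero if $n$ is odd. Our first result contains the theorem of Libgober--Wood and Fang as the case in which all the Sylow subgroups in question are trivial (cf. Theorem \ref{Group}):

\begin{Thm}
Let $n\geq3$. Assume that $\dd$ and $\dd'$ have the same total degree and that $G(\dd)_p\cong G(\dd')_p$ for all primes $p<(n+3)/2$. Then $X_n(\dd)$ and $X_n(\dd')$ are homotopy equivalent if and only if they have the same Euler characteristic and the same signature.
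\end{Thm}

The hypothesis on the groups is automatic if the total degree is squarefree. In general, however, the groups $G(\dd)_p$ are not homotopy invariants, and they have to be replaced by $J_n(\dd)$.

\begin{Def}\label{Admissible}
A multidegree $\dd$ is admissible in dimension $n$ if $n\leq16$, or if every prime $p$ with $2p(p-1)\leq n+1$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $\nu_p(d)\leq3$;
\item[(b)] $\nu_p(d)>\dfrac{n+3}{2(p-1)}$;
\item[(c)] if $b\geq1$ and $p^b$ divides two of the $d_i$, then $(p-1)p^b\leq\dfrac{n}{2\log_2(8n)}$.
\end{itemize}
\end{Def}

Different primes may satisfy different conditions. Our main result is the following classification, in which $\dd'$ is arbitrary (cf. Theorem \ref{Main}):

\begin{Thm}\label{MainIntro}
Let $n\geq4$ and let $\dd$ be admissible in dimension $n$. Then $X_n(\dd)$ and $X_n(\dd')$ are homotopy equivalent if and only if they have the same total degree, Euler characteristic and signature, and $J_n(\dd)=J_n(\dd')$.
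\end{Thm}

This settles the homotopy classification for $4\leq n\leq16$. For $4\leq n\leq7$, the invariant $J_n(\dd)$ is just $\sum_i(d_i^2-1)$ modulo $24$. The case in which (b) holds at all primes should be compared with \cite{AGMP}, and we claim no novelty for it.

For $n\geq17$ we do not know whether admissibility can be dropped, so the numerical classification is not complete in these dimensions. In the remaining cases two degrees share a large power of a small prime $p$, while $4\leq\nu_p(d)\leq(n+3)/(2p-2)$. For even $n$ these cases are covered by a necessary and sufficient criterion in stable cohomotopy (cf. Theorem \ref{Even}).

The proofs start from the description of a complete intersection as a tower of cyclic coverings of $\CP^n$ (cf. \cite{Wo}). Its normal bordism class is therefore a product of fibrewise power maps, and the factors of degree prime to $p$ are $p$-local units. This point of view is due to Crowley--Nagy (cf. \cite[Section 5]{CN}). We show that it suffices to compare two such products on a projective space of half the dimension in order to obtain a degree one normal map (cf. Lemma \ref{Lifting}). The comparison is made one prime at a time. Under our hypotheses, equality of the invariants $J_n$ forces either isomorphic Sylow $p$-subgroups or a high power of $p$ in the total degree. In the first case the two products differ by a unit. In the second case we use the Adams filtration argument of Kreck--Traving (cf. \cite[Section 8]{Kr}).

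Section \ref{Background} collects the results from homotopy theory and surgery that we need. The main theorems are proved in Section \ref{Proofs}, and Section \ref{Examples} contains examples.

\section{Background}\label{Background}

\subsection{Twisted cohomotopy and normal bordism}\label{Twisted}

Let $Z$ be a finite connected complex. All virtual bundles will be oriented, and we normalize them to have rank zero. For such a bundle $W$ and a commutative ring spectrum $E$, let $E^W(Z)$ be the group of homotopy classes of sections of the bundle of spectra $E\wedge S^W$. For the sphere spectrum we write $\pi^W(Z)$.

There are products $\pi^W(Z)\otimes\pi^{W'}(Z)\to\pi^{W+W'}(Z)$, and restriction to a point defines the degree $\pi^W(Z)\to\Z$. The group $\pi^W(Z)$ is finitely generated and the degree is a rational isomorphism. A class is invertible if and only if its degree is invertible, also after localization at a prime $p$. In particular, $J(W)=0$ if and only if $\pi^W(Z)$ contains a class of degree one. We write $J(W)_{(p)}=0$ if $\pi^W(Z)_{(p)}$ contains a class $\theta$ of degree one. Such a pair $(W,\theta)$ defines an element of $[Z,(G/O)_{(p)}]$, and products correspond to Whitney sums.

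If $Z^\xi$ denotes the Thom spectrum of $\xi$, then $\pi_j(Z^\xi)$ is the bordism group of closed $j$-manifolds with a map to $Z$ and an identification of the stable normal bundle with the pullback of $\xi$. A class $v\in E^W(Z)$ induces a map
\[
v\cap-\colon E\wedge Z^\xi\longrightarrow E\wedge Z^{\xi+W},
\]
and one has the projection formula $f_*(f^*v\cap y)=v\cap f_*y$. A closed $j$-manifold $M$ with stable normal bundle $N_M$ has a class $[M]\in\pi_j(M^{N_M})$. By Atiyah duality (cf. \cite{At}), the map $v\mapsto v\cap[M]$ is an isomorphism $E^W(M)\cong E_j(M^{N_M+W})$.

Put $l=\lfloor(n-1)/2\rfloor$. Let $R$ be the Postnikov section of the sphere spectrum with homotopy groups in degrees $\leq n-1$. It is a commutative ring spectrum.

\begin{Lem}\label{Truncation}
Let $W$ be a virtual bundle over $\CP^n$.
\begin{itemize}
\item[(a)] The restriction $R^W(\CP^n)\to R^W(\CP^m)$ is surjective, and the restriction $R^W(\CP^n)\to R^W(\CP^l)$ is injective.
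\item[(b)] The map $\pi^W(\CP^m)\to R^W(\CP^m)$ is surjective, and $\pi^W(\CP^l)\to R^W(\CP^l)$ is bijective.
\item[(c)] If $Z\to\CP^n$ is $n$-connected, then $R^W(\CP^n)\to R^W(Z)$ is surjective.
\end{itemize}
\end{Lem}

\begin{proof}
The obstructions to extending a section or a homotopy over a cell of dimension $2j$ lie in $\pi_{2j-1}R$ and $\pi_{2j}R$, respectively. These groups vanish for $j>m$ and for $j>l$, respectively, which proves (a). The same argument gives (b), because the fibre of the unit map of $R$ has homotopy only in degrees $\geq n$. The obstructions in (c) lie in the groups $H^{j+1}(\CP^n,Z;\pi_jR)$ with $j\leq n-1$, which are zero.
\end{proof}

\subsection{Surgery}\label{Surgery}

Let $X$ be a closed simply connected manifold of dimension $2n\geq6$ and let $\theta\in\pi^W(X)$ have degree one. Then $\theta\cap[X]$ is represented by a degree one normal map $Y\to X$. This map is normally bordant to a homotopy equivalence if and only if its surgery obstruction vanishes (cf. \cite{Br}). For even $n$, the obstruction is one eighth of the difference of the signatures. For odd $n$, it is given by Sullivan's formula
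\begin{equation}\label{Kervaire}
c(\theta)=\langle \mathrm{Wu}(X)^2\cdot z^*K,[X]\rangle\in\F_2
\end{equation}
(cf. \cite{RS}). Here $\mathrm{Wu}(X)$ is the total Wu class, $z\colon X\to G/O$ classifies $(W,\theta)$, and $K$ is a universal inhomogeneous class in $\widetilde H^*(G/O;\F_2)$. The right-hand side of \eqref{Kervaire} depends only on the localization of $\theta$ at $2$, and it defines $c(\theta)$ for every $\theta\in\pi^W(X)_{(2)}$ of degree one.

The stable normal bundle of $X_n(\dd)$ is the pullback of $\xi(\dd)=-(n+1)L+V(\dd)$ along the map $X_n(\dd)\to\CP^\infty$, which is $n$-connected. We need the following case of a theorem of Kreck.

\begin{Thm}[{\cite[Proposition 10]{Kr}, \cite[Proposition 1.9]{CN}}]\label{Kreck}
Let $n\geq3$ and assume that $\dd$ is not $(1)$, $(2)$ or $(2,2)$, up to entries equal to $1$. Let $Y$ be a closed $2n$-manifold with $\chi(Y)=\chi(X_n(\dd))$. If $Y$ and $X_n(\dd)$ admit $n$-connected normal maps to $(\CP^\infty,\xi(\dd))$ which are bordant, then they are diffeomorphic.
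\end{Thm}

\subsection{The Adams spectral sequence}\label{Adams}

Let $\mathcal A$ be the mod $p$ Steenrod algebra.

\begin{Def}
Let $s_p(n)$ be the largest $s$ such that $\Ext_{\mathcal A}^{s,s+2j}(\F_p,\F_p)\neq0$ for some $j$ with $0<2j<n$. If there is no such $s$, put $s_p(n)=-1$.
\end{Def}

By the vanishing theorems of Adams and Liulevicius (cf. \cite[Theorem 3.4.5]{Ra}), the group $\Ext^{s,t}_{\mathcal A}(\F_p,\F_p)$ is zero for $0<t-s<2s-3$ if $p=2$, and for $0<t-s<(2p-2)s-2$ if $p$ is odd. Hence
\begin{equation}\label{Line}
s_p(n)\leq\frac{\lceil n/2\rceil}{p-1}.
\end{equation}
We also use the following facts from the standard computations in low stems (cf. \cite[Chapter 3]{Ra}):
\begin{itemize}
\item the first nonzero positive even stem is $2p(p-1)-2$, so that $s_p(n)=-1$ if $2p(p-1)>n+1$;
\item $s_2(n)=2$ for $3\leq n\leq7$;
\item $s_2(n)\leq6$ and $s_3(n)\leq3$ for $n\leq16$.
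\end{itemize}

\subsection{The groups $J(\CP^m)$}

We need the following half of Adams' description of $J$-groups.

\begin{Thm}[{\cite{Ad}}]\label{JX}
Let $Z$ be a finite connected complex and let $x\in\widetilde{KO}(Z)$ satisfy $J(x)=0$. Then for every $e\geq1$ one can write $x$ as a finite sum $\sum_t t^e(\psi^t-1)y_t$ with $t\in\Z$ and $y_t\in KO(Z)$.
\end{Thm}

One has $K(\CP^m)=\Z[L^{\pm1}]/(L-1)^{m+1}$. The group $KO(\CP^m)$ is generated by the trivial line bundle and the underlying real bundles of the powers $L^a$ (cf. \cite{Fu}). We will combine these facts with a congruence of Weisman.

\begin{Thm}[{\cite{We}}]\label{Weisman}
Let $p$ be a prime, $b\geq0$ and $M\geq p^b$. For every $r\in\Z$,
\[
\nu_p\Bigl(\sum_{j\equiv r \bmod p^{b+1}}(-1)^j\binom Mj\Bigr)\geq\Bigl\lfloor\frac{M-p^b}{p^b(p-1)}\Bigr\rfloor .
\]
\end{Thm}

\section{Complete intersections and their homotopy types}\label{Proofs}

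Throughout this section $n\geq3$. We write $X=X_n(\dd)$, $V=V(\dd)$ and $\xi=\xi(\dd)$, and we define $X'$, $V'$ and $\xi'$ in the same way from $\dd'$. Entries equal to $1$ may be added to a multidegree, so we assume that $\dd$ and $\dd'$ have the same length.

For a complex line bundle $\Lambda$ and an integer $a\geq1$, the fibrewise map $z\mapsto z^a$ from $S^\Lambda$ to $S^{\Lambda^a}$ defines a class $u_a(\Lambda)\in\pi^{\Lambda^a-\Lambda}$ of degree $a$. Composition of power maps gives
\begin{equation}\label{Cocycle}
u_{ab}(\Lambda)=u_a(\Lambda)\,u_b(\Lambda^a).
\end{equation}
We put $u(\dd)=\prod_iu_{d_i}(L)\in\pi^V(\CP^n)$.

\begin{Lem}\label{Cover}
Let $\Lambda$ be a complex line bundle over a closed manifold $M$ and let $s$ be a section of $\Lambda^a$ transverse to zero. Then the cyclic covering
\[
q\colon \widetilde M=\{z\in\Lambda\mid z^a=s\}\longrightarrow M
\]
has stable normal bundle $q^*(N_M+\Lambda^a-\Lambda)$, and $q_*[\widetilde M]=u_a(\Lambda)\cap[M]$.
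\end{Lem}

\begin{proof}
The maps $z\mapsto z^a-ts$, $0\leq t\leq1$, form a fibrewise proper homotopy. For $t=1$ the map is transverse to the zero section, with preimage $\widetilde M$. The claim now follows from the Pontryagin--Thom construction.
\end{proof}

Choose general forms $F_i$ of degree $d_i$ on $\CP^n$. The equations $z_i^{d_i}=F_i$ define a smooth complete intersection of multidegree $\dd$ in $\CP^{n+k}$, which we take as our model of $X$. The projection $\varphi\colon X\to\CP^n$ is a tower of cyclic coverings.

If $d$ is even, we order the degrees so that $d_k=2c$, and we perform the last step in two stages. We first adjoin $y\in L^2$ with $y^c=F_k$, which gives a manifold $X_1$. We then adjoin $z_k\in L$ with $z_k^2=y$. Thus $\varphi$ factors as
\[
X\xrightarrow{\ q\ }X_1\xrightarrow{\ \varphi_1\ }\CP^n,\qquad\deg q=2 .
\]
We give all these manifolds the normal structures provided by Lemma \ref{Cover}, and we do the same for $\varphi'\colon X'\to\CP^n$. The projection formula and \eqref{Cocycle} yield the formula of Crowley--Nagy,
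\begin{equation}\label{Class}
\varphi_*[X]=u(\dd)\cap[\CP^n].
\end{equation}

\begin{Lem}\label{Lefschetz}
The maps $\varphi$ and $\varphi_1$ are $n$-connected.
\end{Lem}

\begin{proof}
The inclusion $\CP^n\to\CP^\infty$ is $(2n+1)$-connected, so the claim for $\varphi$ is the Lefschetz hyperplane theorem. For $\varphi_1$, construct the same tower over $\CP^{n+1}$. At each stage the smooth ample branch divisor is isomorphic to the smooth ample ramification divisor, and both inclusions are $n$-connected. So each stage is $n$-connected. Finally, $X_1$ is a smooth ample divisor in the top of this tower, and its inclusion is $n$-connected as well.
\end{proof}

We first record the necessary conditions.

\begin{Prop}\label{Necessary}
If $X'$ is homotopy equivalent to $X\,\#\,r(S^n\times S^n)$ for some $r\geq0$, then $d=d'$, the signatures of $X$ and $X'$ agree, and $J_n(\dd)=J_n(\dd')$. Moreover, the equivalence can be chosen to preserve the hyperplane class and the orientation.
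\end{Prop}

\begin{proof}
The second cohomology groups are generated by the hyperplane classes $x$ and $x'$. Complex conjugation gives a self-diffeomorphism of $X'$ which reverses the sign of $x'$ (cf. \cite[proof of Proposition 2.10]{CN}), so we may assume that $x$ corresponds to $x'$. Their $n$th powers evaluate to the positive numbers $d$ and $d'$. Hence the equivalence preserves orientations, $d=d'$, and the signatures agree.

The stable fibre homotopy type of the normal bundle is a homotopy invariant (cf. \cite{At}), so $J(V'-V)=0$ over $X'$. Since $2m\leq n$, the inclusion $\CP^m\to\CP^n$ lifts up to homotopy along the $n$-connected map $\varphi'$. Therefore $J(V'-V)=0$ over $\CP^m$.
\end{proof}

For the converse, assume from now on that $d=d'$.

\begin{Def}
Let $p$ be a prime. A $p$-comparison is a class $\theta_p\in\pi^{V'-V}(X)_{(p)}$ of degree one such that
\[
\varphi_*(\theta_p\cap[X])=\varphi'_*[X']\quad\text{in }\pi_{2n}\bigl((\CP^n)^{\xi'}\bigr)_{(p)} .
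\]
\end{Def}

\begin{Lem}\label{Assemble}
Assume that
\begin{itemize}
\item[(a)] there is a $p$-comparison $\theta_p$ for every prime $p$;
\item[(b)] $X$ and $X'$ have the same signature, and $c(\theta_2)=0$ if $n$ is odd;
\item[(c)] $b_n(X')\geq b_n(X)$.
\end{itemize}
Then $X'\simeq X\,\#\,r(S^n\times S^n)$, where $2r=b_n(X')-b_n(X)$.
\end{Lem}

\begin{proof}
The group $\pi^{V'-V}(X)$ is the sum of an infinite cyclic group and a finite group. By (a), it contains an element $\theta_0$ of degree one, and each $\theta_p-\theta_0$ is a $p$-primary torsion element. Adding these elements to $\theta_0$, we obtain a class $\theta$ of degree one which localizes to $\theta_p$ for all $p$. Then $\varphi_*(\theta\cap[X])=\varphi'_*[X']$, because this holds at every prime.

Represent $\theta\cap[X]$ by a degree one normal map $Y\to X$. Then $Y$ is bordant to $X'$ over $(\CP^n,\xi')$, so it has the signature of $X'$. By (b) the surgery obstruction vanishes, and we may assume that $Y\to X$ is a homotopy equivalence. In particular, $Y\to\CP^n$ is $n$-connected.

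The number $r$ is an integer, since $b_n$ is even for odd $n$ and has the parity of the signature for even $n$. The manifold $Y\,\#\,r(S^n\times S^n)$ has the Euler characteristic of $X'$ and an $n$-connected normal map bordant to that of $X'$. By Theorem \ref{Kreck} it is diffeomorphic to $X'$, unless $\dd'$ is $(1)$, $(2)$ or $(2,2)$.

In these three cases $\dd=\dd'$, and there is nothing to prove. Indeed, the only other possibility with $d=d'$ is $\dd=(4)$ and $\dd'=(2,2)$. Then $w_2(V'-V)$ is nonzero on $X$, contradicting the existence of $\theta$.
\end{proof}

We now construct comparisons in two ways. The first uses that the coverings of degree prime to $p$ contribute only units.

\begin{Lem}\label{Units}
If $G(\dd)_p\cong G(\dd')_p$, then there is a $p$-comparison $\theta_p$. If $p=2$ and $n$ is odd, it can be chosen with $c(\theta_2)=0$.
\end{Lem}

\begin{proof}
Write $d_i=p^{a_i}w_i$ with $p\nmid w_i$. By \eqref{Cocycle},
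\[
u(\dd)=u_0\,w,\qquad u_0=\prod_iu_{p^{a_i}}(L),\qquad w=\prod_iu_{w_i}(L^{p^{a_i}}).
\]
The multiset of the $a_i$ is the same for $\dd'$, so $u(\dd')=u_0w'$ with the same $u_0$. The classes $w$ and $w'$ are $p$-local units of the same degree. Thus $\tau=w'w^{-1}\in\pi^{V'-V}(\CP^n)_{(p)}$ has degree one and $\tau u(\dd)=u(\dd')$. By \eqref{Class} and the projection formula, $\theta_p=\varphi^*\tau$ is a $p$-comparison.

Now let $p=2$ and let $n$ be odd. The cohomology class in \eqref{Kervaire} is pulled back along $\varphi$, which has degree $d$. So $c(\theta_2)=0$ if $d$ is even.

Suppose that $d$ is odd. For odd $a$, let $\eta(a)\in[\CP^n,(G/O)_{(2)}]$ be the class of the pair $(L^a-L,a^{-1}u_a(L))$. By \eqref{Cocycle},
\[
\eta(ab)=\eta(a)+f_a^*\eta(b),
\]
where $f_a$ is the self-map of $\CP^n$ which raises all coordinates to the $a$th power. It induces the identity on mod $2$ cohomology. The graded ring homomorphisms $H^*(G/O;\F_2)\to H^*(\CP^n;\F_2)$ form an abelian group under convolution, and $z\mapsto z^*$ is a homomorphism to this group. It follows that $\eta(ab)^*$ is the convolution of $\eta(a)^*$ and $\eta(b)^*$. As $d=d'$, the class $\sum_i\eta(d_i')-\sum_i\eta(d_i)$ of $\tau$ induces zero on reduced mod $2$ cohomology. Hence $c(\theta_2)=0$ again.
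\end{proof}

The second construction only requires information over $\CP^m$.

\begin{Lem}\label{Lifting}
Let $v\in\pi^W(\CP^n)$ and $v'\in\pi^{W'}(\CP^n)$ have the same nonzero degree. Let $Z$ be a closed $2n$-manifold with an $n$-connected map $f\colon Z\to\CP^n$ such that $N_Z=f^*(N_{\CP^n}+W)$ and $f_*[Z]=v\cap[\CP^n]$. Assume that there is a class $\tau\in\pi^{W'-W}(\CP^m)_{(p)}$ of degree one with $\tau v=v'$ in $\pi^{W'}(\CP^l)_{(p)}$. Then there is a class $\theta\in\pi^{W'-W}(Z)_{(p)}$ of degree one such that, $p$-locally,
\[
f_*(\theta\cap[Z])=v'\cap[\CP^n].
\]
\end{Lem}

\begin{proof}
We localize everything at $p$. Put $\zeta=N_{\CP^n}+W'$ and consider the cofibre sequence
\[
Z^{\zeta}\longrightarrow(\CP^n)^{\zeta}\longrightarrow C .
\]
Since $f$ is $n$-connected, $C$ has homotopy only in degrees $\geq n+1$. The fibre of the unit map of $R$ has homotopy only in degrees $\geq n$. Their smash product therefore has homotopy only in degrees $\geq2n+1$, and so
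\begin{equation}\label{Injective}
\pi_{2n}(C)\longrightarrow R_{2n}(C)
\end{equation}
is injective.

By Lemma \ref{Truncation}(a), the image of $\tau$ in $R^{W'-W}(\CP^m)$ extends to a class $\bar\tau$ over $\CP^n$, and $\bar\tau v=v'$ holds in $R^{W'}(\CP^n)$. In $R$-homology we thus have
\[
v'\cap[\CP^n]=\bar\tau\cap f_*[Z]=f_*(f^*\bar\tau\cap[Z]).
\]
So $v'\cap[\CP^n]$ maps to zero in $R_{2n}(C)$. By the injectivity of \eqref{Injective}, it maps to zero in $\pi_{2n}(C)$ and hence lifts to $\pi_{2n}(Z^\zeta)$. By Atiyah duality the lift has the form $\theta\cap[Z]$. Passing to ordinary homology gives $\deg\theta\cdot\deg v=\deg v'$, so $\theta$ has degree one.
\end{proof}

The equation $\tau v=v'$ is automatic if the degree is sufficiently divisible. This is the argument of Kreck--Traving, applied to $\CP^l$.

\begin{Lem}\label{Filtration}
Let $v\in\pi^W(\CP^l)$ and $v'\in\pi^{W'}(\CP^l)$ be products of classes of the form $u_a(L^b)$. Assume that both have degree $e$, where $\nu_p(e)>s_p(n)$. Then $\tau v=v'$ holds $p$-locally for every $\tau\in\pi^{W'-W}(\CP^l)_{(p)}$ of degree one.
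\end{Lem}

\begin{proof}
Let $T$ be the Thom spectrum of $N_{\CP^l}+W'$, localized at $p$, and put
\[
\delta=(\tau v-v')\cap[\CP^l]\in\pi_{2l}(T).
\]
A class of degree $p$ induces a map of Thom spectra which is zero on mod $p$ cohomology, by the Thom isomorphism. By \eqref{Cocycle}, both $v$ and $v'$ contain $\nu_p(e)$ factors of degree $p$. Hence $\delta$ has Adams filtration at least $\nu_p(e)$.

The spectrum $T$ has one cell in each of the dimensions $0,2,\dots,2l$, and $2l<n$. For $s>s_p(n)$, the group $E_2^{s,s+2l}$ of its $(2l-2)$-skeleton vanishes by the definition of $s_p(n)$ and induction over the cells. Consequently the collapse map $T\to S^{2l}$ is injective on $E_2^{s,s+2l}$.

If $\delta$ were nonzero, it would be detected by a nonzero class in one of these groups. The image of that class would be a nonzero element of the zero stem of the sphere, which is not a boundary. So $\delta$ would have nonzero degree on the top cell. But this degree is $e-e=0$. Hence $\delta=0$, and Atiyah duality gives $\tau v=v'$.
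\end{proof}

\begin{Def}
An odd prime $p$ is stable for $(n,d)$ if $\nu_p(d)>s_p(n)$. The prime $2$ is stable for $(n,d)$ if $\nu_2(d)>s_2(n)+1$.
\end{Def}

The extra factor of $2$ is used to remove the Kervaire obstruction.

\begin{Lem}\label{Stable}
Assume that $p$ is stable for $(n,d)$ and that $J(V'-V)_{(p)}=0$ over $\CP^m$. Then there is a $p$-comparison $\theta_p$. If $p=2$ and $n$ is odd, it can be chosen with $c(\theta_2)=0$.
\end{Lem}

\begin{proof}
For odd $p$, apply Lemmas \ref{Filtration} and \ref{Lifting} with $Z=X$, $v=u(\dd)$ and $v'=u(\dd')$.

Let $p=2$. Then $d$ is even, and we have the factorization $\varphi=\varphi_1q$ through $X_1$. Put
\[
v=u_c(L^2)\prod_{i<k}u_{d_i}(L)
\]
and define $v'$ in the same way from $\dd'$. Then $u(\dd)=u_2(L)v$, $u(\dd')=u_2(L)v'$ and $\varphi_{1*}[X_1]=v\cap[\CP^n]$. The twists of $v$ and $v'$ differ by $V'-V$, and their common degree satisfies $\nu_2(d/2)>s_2(n)$. Lemmas \ref{Lefschetz}, \ref{Filtration} and \ref{Lifting} give a class $\theta\in\pi^{V'-V}(X_1)_{(2)}$ of degree one with $\varphi_{1*}(\theta\cap[X_1])=v'\cap[\CP^n]$.

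Put $\theta_2=q^*\theta$. Since $q_*[X]=u_2(L)\cap[X_1]$, we obtain
\[
\varphi_*(\theta_2\cap[X])=u_2(L)\cap\varphi_{1*}(\theta\cap[X_1])=u(\dd')\cap[\CP^n].
\]
So $\theta_2$ is a $2$-comparison. Both $\theta_2$ and the stable normal bundle of $X$ are pulled back along $q$. Hence the same is true of the cohomology class in \eqref{Kervaire}. As $q$ has degree $2$, we get $c(\theta_2)=0$ for odd $n$.
\end{proof}

We can now prove the first theorem of the introduction, in a form which allows different Euler characteristics.

\begin{Thm}\label{Group}
Let $n\geq3$. Assume that
\begin{itemize}
\item[(a)] $d=d'$ and $G(\dd)_p\cong G(\dd')_p$ for all primes $p<(n+3)/2$;
\item[(b)] $X$ and $X'$ have the same signature and $b_n(X')\geq b_n(X)$.
\end{itemize}
Then $X'\simeq X\,\#\,r(S^n\times S^n)$ with $2r=b_n(X')-b_n(X)$. In particular, under assumption (a), $X\simeq X'$ if and only if the Euler characteristics and the signatures agree.
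\end{Thm}

\begin{proof}
For $p<(n+3)/2$, which includes $p=2$, we use Lemma \ref{Units}. Let $p\geq(n+3)/2$. The positive stable stems have no $p$-torsion below degree $2p-3\geq n$. So there are no obstructions to a $p$-local class of degree one over $\CP^m$, and $J(V'-V)_{(p)}=0$ there. Moreover $s_p(n)=-1$, so Lemma \ref{Stable} applies. The first claim now follows from Lemma \ref{Assemble}.

The Betti numbers of $X$ and $X'$ agree outside degree $n$. Thus $r=0$ if the Euler characteristics agree. The converse is contained in Proposition \ref{Necessary}.
\end{proof}

Next we examine what happens if $J_n(\dd)=J_n(\dd')$ although the Sylow $p$-subgroups differ.

\begin{Prop}\label{Dichotomy}
Let $n\geq4$ and let $\dd$ be admissible in dimension $n$. Assume that $d=d'$ and $J_n(\dd)=J_n(\dd')$. Then, for every prime $p$, either $G(\dd)_p\cong G(\dd')_p$ or $p$ is stable for $(n,d)$.
\end{Prop}

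\begin{proof}
Suppose that the Sylow $p$-subgroups are not isomorphic, and put $\nu=\nu_p(d)$. If $2p(p-1)>n+1$, then $p$ is odd and $s_p(n)=-1$, so $p$ is stable. We therefore assume that $2p(p-1)\leq n+1$.

For $j\geq0$, let $e_j$ be the number of $d_i$ divisible by $p^{j+1}$, and define $e_j'$ in the same way from $\dd'$. Both sequences are nonincreasing with sum $\nu$, and they are different. Let $b$ be minimal with $e_b\neq e_b'$, and put $\Delta=|e_b-e_b'|$. Since the sums over $j\geq b$ agree, both $e_b$ and $e_b'$ are positive. So one of them is at least $1+\Delta$, and
\begin{equation}\label{Height}
\nu\geq(b+1)(1+\Delta).
\end{equation}
Moreover, if $b\geq1$, then $e_{b-1}=e'_{b-1}\geq2$. In that case $p^b$ divides two of the $d_i$.

\emph{Step 1: a general congruence.} Assume that $p^b\leq m+1$. We claim that
\begin{equation}\label{Congruence}
p^{N_b}\mid2\Delta,\qquad\text{where }N_b=\Bigl\lfloor\frac{m+1-p^b}{p^b(p-1)}\Bigr\rfloor .
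\end{equation}
Let $\lambda\colon\Z[L^{\pm1}]\to\Z$ be the additive map which sends $L^j$ to $1$ if $p^{b+1}\mid j$ and to $0$ otherwise. By Theorem \ref{Weisman}, it induces a homomorphism $K(\CP^m)\to\Z/p^{N_b}$. For $t$ prime to $p$ we have $\lambda\psi^t=\lambda$. Hence $\lambda$ kills every element $t^e(\psi^t-1)y$ with $e\geq N_b$. By Theorem \ref{JX}, it kills the complexification of the real bundle underlying $V-V'$, which is
\[
\sum_i(L^{d_i}+L^{-d_i})-\sum_i(L^{d_i'}+L^{-d_i'}).
\]
The value of $\lambda$ on this element is $2(e_b-e_b')$. This proves \eqref{Congruence}.

\emph{Step 2: the case $n\geq17$.} Suppose first that $b=0$. If $p=2$, then $N_0=m\geq8$, and \eqref{Line}, \eqref{Height} and \eqref{Congruence} give
\[
\nu\geq1+2^{m-1}>m+2\geq s_2(n)+1 .
\]
If $p$ is odd, then $N_0=\lfloor m/(p-1)\rfloor$ and
\[
\nu\geq1+p^{N_0}>N_0+1\geq\frac{m+1}{p-1}\geq s_p(n).
\]
In both cases $p$ is stable.

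Now let $b\geq1$. Then $\nu\geq4$ by \eqref{Height}, so condition (a) of Definition \ref{Admissible} fails. If condition (b) holds, then $p$ is stable by \eqref{Line}. If condition (c) holds, it applies to our $b$. Since $m+1\geq n/2$, we obtain
\[
N_b\geq\frac{m+1}{p^b(p-1)}-2\geq\log_2(8n)-2=\log_2(2n).
\]
So $\Delta\geq n$ by \eqref{Congruence}. Hence $\nu>n\geq s_p(n)+1$, and $p$ is stable.

\emph{Step 3: the case $4\leq n\leq16$.} Here $p$ is $2$ or $3$. For $2\leq 2j\leq m$, a multiple of the Pontryagin character in degree $4j$ defines a homomorphism $\mu_j\colon KO(\CP^m)\to\Z$ which vanishes on trivial bundles and satisfies $\mu_j(L^a)=a^{2j}$. We have $\mu_j\psi^t=t^{2j}\mu_j$. As $t^2-1$ is divisible by $8$ for odd $t$ and by $3$ for $3\nmid t$, Theorem \ref{JX} gives
\begin{equation}\label{Mod24}
\sum_id_i^2\equiv\sum_i(d_i')^2\pmod{24}.
\end{equation}
If $m\geq4$, then $\mu_2-\mu_1$ takes values in $12\Z$, and
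\[
(\mu_2-10\mu_1)(\psi^t-1)=(t^2-1)\bigl((t^2+1)(\mu_2-\mu_1)+(t^2-9)\mu_1\bigr).
\]
For odd $t$ the right-hand side takes values in $64\Z$. So for $n\geq8$ we also have
\begin{equation}\label{Mod64}
\sum_i(d_i^4-10d_i^2)\equiv\sum_i\bigl((d_i')^4-10(d_i')^2\bigr)\pmod{64}.
\end{equation}

Let $\gamma_a$ be the number of $d_i$ of $p$-adic valuation $a$ minus the corresponding number for $\dd'$. Then $\gamma_a=0$ for $a<b$ and $|\gamma_b|=\Delta$. If $b=0$, then \eqref{Mod24} shows that $4\mid\Delta$ for $p=2$ and $3\mid\Delta$ for $p=3$. Together with \eqref{Height}, this gives $\nu\geq4$ for every value of $b$. By the bounds in Section \ref{Adams}, $p$ is stable if $p=3$, or if $p=2$ and $n\leq7$.

Finally, let $p=2$ and $8\leq n\leq16$. Modulo $64$, the number $a^4-10a^2$ equals $-9$, $-24$, $32$ or $0$ according as $\nu_2(a)$ is $0$, $1$, $2$ or at least $3$. Thus \eqref{Mod64} reads
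\[
9\gamma_0+24\gamma_1+32\gamma_2\equiv0\pmod{64}.
\]
For $b=0,1,2$ it follows that $\Delta$ is divisible by $8,4,2$, and \eqref{Height} gives $\nu\geq9,10,9$, respectively. For $b\geq3$ it gives $\nu\geq8$. In all cases $\nu>7\geq s_2(n)+1$.
\end{proof}

\begin{Thm}\label{Main}
Let $n\geq4$ and assume that one of $\dd$, $\dd'$ is admissible in dimension $n$. Suppose that $b_n(X')\geq b_n(X)$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $X'\simeq X\,\#\,r(S^n\times S^n)$ for some $r\geq0$;
\item[(b)] $d=d'$, the signatures agree, and $J_n(\dd)=J_n(\dd')$.
\end{itemize}
In particular, $X\simeq X'$ if and only if (b) holds and $\chi(X)=\chi(X')$.
\end{Thm}

\begin{proof}
Proposition \ref{Necessary} shows that (a) implies (b). Assume (b). The conclusion of Proposition \ref{Dichotomy} is symmetric in $\dd$ and $\dd'$, so at every prime either Lemma \ref{Units} or Lemma \ref{Stable} applies. We obtain $p$-comparisons for all $p$, with $c(\theta_2)=0$ if $n$ is odd. Lemma \ref{Assemble} now gives (a). Finally, $r=0$ exactly if the Euler characteristics agree.
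\end{proof}

In even dimensions there is no Kervaire obstruction, and Lemma \ref{Lifting} leads to a criterion without any restriction on the multidegrees.

\begin{Thm}\label{Even}
Let $n=2m\geq4$ and let $\dd$, $\dd'$ be arbitrary. Then $X\simeq X'$ if and only if
\begin{itemize}
\item[(a)] the total degrees, the Euler characteristics and the signatures agree;
\item[(b)] there is a class $\tau\in\pi^{V'-V}(\CP^m)$ of degree one with $\tau u(\dd)=u(\dd')$ over $\CP^{m-1}$.
\end{itemize}
\end{Thm}

\begin{proof}
Here $l=m-1$. If (a) and (b) hold, then Lemma \ref{Lifting} gives a $p$-comparison for every $p$, and Lemma \ref{Assemble} shows that $X\simeq X'$.

Conversely, let $h\colon X'\to X$ be a homotopy equivalence. By Proposition \ref{Necessary}, condition (a) holds and we may assume that $h$ preserves the hyperplane class and the orientation. Then $\varphi h\simeq\varphi'$, because maps from a $2n$-dimensional complex to $\CP^n$ are classified by $H^2$. So $h_*[X']$ is an element of $\pi_{2n}(X^{\xi'})$. By Atiyah duality it equals $\theta\cap[X]$ for a class $\theta\in\pi^{V'-V}(X)$ of degree one.

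By Lemma \ref{Truncation}(c), the image of $\theta$ in $R^{V'-V}(X)$ is the pullback of a class $\bar\tau$ over $\CP^n$. In $R$-homology, \eqref{Class} gives
\[
\bar\tau u(\dd)\cap[\CP^n]=\varphi_*(\theta\cap[X])=\varphi'_*[X']=u(\dd')\cap[\CP^n].
\]
Hence $\bar\tau u(\dd)=u(\dd')$ in $R^{V'}(\CP^n)$. By Lemma \ref{Truncation}(b), the restriction of $\bar\tau$ to $\CP^m$ lifts to a class $\tau$ in cohomotopy, and this lift satisfies (b).
\end{proof}

\section{Examples}\label{Examples}

\subsection{Pairwise coprime degrees}

Let $n\geq3$ be odd and let $d_1,\dots,d_k$ be pairwise coprime. Then $G(\dd)\cong\Z/d$. By Theorem \ref{Group}, $X_n(\dd)$ and the hypersurface $X_n(d)$ become homotopy equivalent after copies of $S^n\times S^n$ are added to the one with the smaller middle Betti number. For instance, the threefolds $X_3(6)$ and $X_3(2,3)$ have third Betti numbers $520$ and $40$, so
\[
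X_3(6)\simeq X_3(2,3)\,\#\,240(S^3\times S^3).
\]
The first Pontryagin class of $X_n(\dd)$ is $\bigl(n+1-\sum_i(d_i^2-1)\bigr)x^2$. For the multidegrees $(6)$ and $(2,3)$ the coefficients differ by $24$. By the topological invariance of rational Pontryagin classes, the homotopy equivalent manifolds obtained from these two multidegrees are not homeomorphic, for any odd $n\geq3$.

\subsection{Dimensions four to seven}

For $m=2,3$, the group $\widetilde{KO}(\CP^m)$ is infinite cyclic, generated by the reduced class of $L$. The reduced class of $L^a$ is $a^2$ times the generator, and $J(\CP^m)\cong\Z/24$ (cf. \cite{AW}, \cite{Fu}). By Theorem \ref{Main}, complete intersections of a fixed dimension $4\leq n\leq7$ are therefore classified up to homotopy equivalence by the total degree, the Euler characteristic, the signature and
\[
\sum_i(d_i^2-1)\bmod24 .
\]
For $(32)$ and $(2,2,2,2,2)$ the sums are $1023$ and $15$, which are congruent modulo $24$. So for $n=5,7$ the corresponding manifolds are homotopy equivalent up to connected sum with copies of $S^n\times S^n$, although the groups $\Z/32$ and $(\Z/2)^5$ differ. For $(9)$ and $(3,3)$ the sums are $80$ and $16$, and no such equivalence exists.

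\end{document}
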